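\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{corollaryA1}{Corollary A1}
\newtheorem*{corollaryA2}{Corollary A2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\T}{\mathbf T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\m}{\mathfrak m}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
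\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}

\title{The infinite fern in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We prove that the characteristic $p$ eigensystems at the boundary of the eigencurve are Zariski dense in the special fibre of the big Hecke algebra. This holds for every prime and every tame level, with no hypothesis on residual representations. It comes with a maximum principle: the least valuation of a Hecke operator on $p$-adic eigensystems is its least $\mu$-invariant along the boundary. We also give a negative answer to a question of Bergdall and Pollack on the zeroes of the coefficients of the Fredholm series of $U_p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Andreatta, Iovita and Pilloni \cite{AIP} extended the eigencurve over the boundary of weight space by adding points defined over local fields of characteristic $p$. Bergdall and Pollack \cite{BP} used Koike's trace formula to show that there are infinitely many such points. Their slopes are now well understood, through the halo theorems of Liu, Wan and Xiao \cite{LWX} and of Diao and Yao \cite{DY}, and the ghost theorem of Liu, Truong, Xiao and Zhao \cite{LTXZ}.

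Here we ask how much of the theory of modular forms modulo $p$ these points detect. In characteristic zero the corresponding question is answered by the infinite fern of Gouv\^ea and Mazur \cite{GM}. Their argument passes back and forth between the two refinements of a classical form, and there are no classical forms on the boundary. Our main result is that the boundary points are Zariski dense nonetheless.

The last section is independent of the others. It concerns the zeroes of the coefficients of the Fredholm series.

\subsection{}
Fix a prime $p$ and an integer $N\geq 1$ prime to $p$. Let $v$ be the valuation with $v(p)=1$. Write $\widetilde H$ for the first completed homology, with $\Z_p$-coefficients, of the tower of modular curves of tame level $\Gamma_1(N)$. Write $\T$ for the big Hecke algebra, topologically generated by the $T_n$ with $(n,Np)=1$. It is a complete noetherian semi-local ring, reduced and flat over $\Z_p$. Each of its irreducible components has dimension at least four \cite{Em}, so each component of $\T/p$ has dimension at least three.

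Put
\[
q=p^2,\qquad \Gamma=\Gamma_1(Nq),\qquad g=1+\tfrac1{12}[\SL_2(\Z):\Gamma],\qquad D=g(q+1).
\]
The group $\Gamma$ is free of rank $g$.

\subsection{}
Let $w$ be a coordinate on weight space. A \emph{boundary eigensystem} is a homomorphism from $\T$ to a finite extension of $\F_p(\!(w)\!)$ which comes from a finite slope overconvergent eigenclass in characteristic $p$. The precise definition (Definition \ref{def:boundary}) uses overconvergent homology, as in the work of Johansson and Newton \cite{JN}.

\begin{theoremA}
For $T\in\T$ the following are equivalent.
\begin{enumerate}
\item[(a)] Every boundary eigensystem vanishes on $T$.
\item[(b)] $T^D\widetilde H\subset p\widetilde H$.
\item[(c)] $T$ is nilpotent in $\T/p$.
\end{enumerate}
In particular, the boundary eigensystems are Zariski dense in $\Spec \T/p$.
\end{theoremA}

No twists by characters are needed. The following consequences are immediate. For the first, note that the part of $\Spec\T/p$ lying on one given component and on no other is open.

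\begin{corollaryA1}
Each irreducible component of $\Spec \T/p$ is the Zariski closure of the boundary eigensystems which lie on it.
\end{corollaryA1}

\begin{corollaryA2}
Let $\bar\rho$ be a modular residual representation and $R$ a deformation ring for which $R\to\T_{\bar\rho}$ is surjective with nilpotent kernel (see for instance \cite{Bo}). Then the Galois representations of boundary eigensystems are Zariski dense in $\Spec R/p$.
\end{corollaryA2}

\subsection{}
Theorem A has a quantitative form. Let $\cO$ be the $p$-adic completion of $\Z_p[\![w]\!][1/w]$ and let $\cE=\cO[1/p]$. The valuation $v$ of $\cE$ restricts on $\Z_p[\![w]\!]$ to the $\mu$-invariant. The branches of the eigencurve at the boundary give homomorphisms $\xi:\T\to\overline{\cE}$, which we call \emph{ends} (Definition \ref{def:end}). Thus $v(\xi(T))$ is the $\mu$-invariant of $T$ along a branch.

\begin{theoremB}
For every $T\in \T$,
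\[
\inf_{x:\T\to\overline\Q_p} v(x(T))\;=\;\inf_{\xi}\, v(\xi(T)),
\]
where $x$ runs over the continuous homomorphisms and $\xi$ runs over the ends.
\end{theoremB}

The left side includes the eigensystems of infinite slope, such as those of newforms which are supercuspidal at $p$.

\subsection{}
Now let $P(w,t)=1+\sum a_i(w)t^i\in\Z_p[\![w,t]\!]$ be the Fredholm series of $U_p$ on overconvergent cusp forms of tame level $\Gamma_0(N)$, over an even component of weight space. Bergdall and Pollack ask in \cite[\S4.2]{BP} whether a single disc $v(w)\geq r>0$ contains the zeroes of all the $a_i$. It does when $p=2$ and $N=1$ \cite{BK}. The halo theorems control only those $a_i$ for which $i$ is a break point of the Newton polygon.

\begin{theoremC}
Let $p=2$ and let $N\equiv 7\bmod 8$ be prime. For every $r>0$, some non-zero coefficient $a_i$ has a zero $w_0$ with $0<v(w_0)<r$.
\end{theoremC}

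\subsection{}
We comment on earlier work and on the method. Density theorems in characteristic zero are due to Gouv\^ea and Mazur \cite{GM}, B\"ockle \cite{Bo} and Chenevier \cite{Ch}, among others. Bellovin has proved triangulinity and modularity results for the Galois representations at individual boundary points \cite{Be1,Be2}. We know of no earlier density theorem for these points.

Our estimates on Mahler coefficients come from \cite{LWX}. So does the idea that Atkin--Lehner theory forces the Newton polygon of $U_p$ to touch its lower bound periodically, which was carried over to modular curves in \cite{DY}. We prove the chain-level form that we need in Proposition \ref{prop:touch}. We then deduce that the finite slope vectors are \emph{complete} in characteristic $p$ (Theorem \ref{thm:complete}). The argument bounds the resolvent on a sequence of circles, as in Keldysh's completeness theorem for compact operators on Hilbert space. In characteristic zero, completeness was proposed in \cite{GM0}, and proved in a special case by Loeffler \cite{Lo}. Finally, the slope decomposition has pieces of rank at most $D$, and the Cayley--Hamilton theorem turns information about eigenvalues into information about operators.

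This last step confines our argument to the present setting. We know of no decomposition into pieces of bounded rank for groups of higher rank, or for Hilbert modular forms at a non-split prime, and we prove nothing in those cases. Likewise, Theorem C leaves the question of Bergdall and Pollack open for odd $p$.

\section{Homology near the boundary of weight space}

\subsection{}
Let $\Sigma$ be the monoid of matrices $\delta=\mat abcd\in M_2(\Z_p)$ with $\det\delta\neq0$, $c\equiv0\bmod q$ and $d\equiv1\bmod q$. Let $I=\Sigma\cap\GL_2(\Z_p)$. Fix free generators $\gamma_1,\dots,\gamma_g$ of $\Gamma\subset I$. For a left $\Sigma$-module $V$ we have
\[
H_1(\Gamma,V)=\ker(\partial:V^g\to V),\qquad \partial(v_1,\dots,v_g)=\sum(\gamma_l-1)v_l .
\]
Let $\Gamma\alpha\Gamma=\coprod\Gamma\alpha_i$ be a double coset of integral matrices with positive determinant and with bottom row $(0,1)$ modulo $Nq$. The element $(\sum\alpha_i)(\gamma_j-1)$ lies in $\bigoplus_l(\gamma_l-1)\Z[\Gamma\alpha\Gamma]$. So there is a $g\times g$ matrix with entries in $\Z[\Gamma\alpha\Gamma]$ which, together with $\sum\alpha_i$, is an endomorphism of the complex $V^g\to V$. It induces the usual Hecke operator on $H_1(\Gamma,V)$. This gives commuting operators $T_n$ and $U_p$, functorial in $V$.

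For $U_p$ we take $\alpha=\mat p001$ and the representatives
\begin{equation}\label{eq:reps}
\alpha_i=\begin{pmatrix}1&i\\0&1\end{pmatrix}\begin{pmatrix}p&0\\Nqi&1\end{pmatrix},\qquad 0\leq i<p.
\end{equation}
We write $U_0=\sum\alpha_i$ for the operator on $V$, and $U$ for the operator on $V^g$.

\subsection{}
By Shapiro's lemma, $\widetilde H=H_1(\Gamma,\Z_p[\![I]\!])$. The ring $\T$ is the inverse limit of the $\Z_p$-algebras generated by the $T_n$ on the groups $H_1(\Gamma,\Z_p[I/I'])$, where $I'$ runs over the open normal subgroups of $I$.

Let $X=\Z_p\times(1+q\Z_p)$, a set of column vectors which is stable under $\Sigma$ and on which $I$ is transitive. Put
\[
\cD=\Z_p[\![X]\!],\qquad H=H_1(\Gamma,\cD).
\]
Then $H$ is the inverse limit of the torsion-free groups $H_1(\Gamma,\Z_p[I'\backslash X])$. After inverting $p$, each is a quotient of $H_1(\Gamma,\Q_p[I/I'])$. Hence $\T$ acts continuously on $H$.

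The ring $\Lambda=\Z_p[\![1+q\Z_p]\!]=\Z_p[\![w]\!]$, with $[1+q]=1+w$, acts on $\cD$ through the scaling of vectors. Writing elements of $X$ as multiples of $(z,1)$, we identify $\cD$ with the module of $\Lambda$-valued measures on $\Z_p$. The action of $\Sigma$ is then dual to
\[
(f|\delta)(z)=[cz+d]\,f\Bigl(\frac{az+b}{cz+d}\Bigr).
\]
The moments $\mu_n=\mu\bigl(\binom zn\bigr)$ identify $\cD$ with $\prod_{n\geq0}\Lambda$.

\subsection{}
Define $P_{n,m}(\delta)\in\Lambda$ by $\binom zn|\delta=\sum_m P_{n,m}(\delta)\binom zm$. Let $\m=(p,w)\subset\Lambda$, with $\m^a=\Lambda$ for $a\leq0$.

\begin{lemma}[Liu, Wan, Xiao]\label{lem:LWX}
We have $P_{n,m}(\delta)\in\m^{m-n}$ for all $\delta\in\Sigma$. If $p\mid\det\delta$, then $P_{n,m}(\delta)\in\m^{m-\lfloor n/p\rfloor}$.
\end{lemma}

\begin{proof}
Say that a continuous function $\Z_p\to\Z_p$ has tilted degree $\leq n$ if its $m$-th Mahler coefficient is divisible by $p^{m-n}$ for all $m\geq n$. The following facts are proved in \cite[\S3]{LWX}.
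\begin{itemize}
\item Bounds on tilted degrees add under products.
\item If $f\in\Z_p[\![pz]\!]$, then $\binom{f}{n}$ has tilted degree $\leq\lfloor n/p\rfloor$.
\item If $f=b_0+\sum_{l\geq1}b_lp^{l-1}z^l/l$ with all $b_l\in\Z_p$, then $\binom fn$ has tilted degree $\leq n$.
\end{itemize}
Both $(az+b)/(cz+d)$ and $h=\log(cz+d)/\log(1+q)$ have the shape in the third statement. The former lies in $\Z_p[\![pz]\!]$ when $p\mid\det\delta$. Since $[cz+d]=\sum_r w^r\binom hr$, the lemma follows.
\end{proof}

\subsection{}
Let $B=\Z_p[\![w,u]\!]/(wu-p)$ and $A=B[1/w]$. The ring $B$ is regular local of dimension two and $\m\subset wB$. The ring $A$ is a principal ideal domain, and we give it the $w$-adic norm with unit ball $B$. Sending $u$ to $p/w$ embeds $A$ in $\cO$, and
\[
A/p=\cO/p=K:=\F_p(\!(w)\!).
\]

We use the rescaled moments $\nu_n=w^{\lfloor n/p\rfloor}\mu_n$ to embed $\cD$ in the module $\cV$ of bounded sequences in $A$. In these coordinates $\delta$ has matrix $\bigl(w^{\lfloor n/p\rfloor-\lfloor m/p\rfloor}P_{n,m}(\delta)\bigr)_{n,m}$. By Lemma \ref{lem:LWX} its entries lie in $B$ and each row tends to zero. So $\Sigma$ acts on $\cV$, dually to an action on the orthonormalizable module $\cV_0$ of null sequences. It also acts on the space $\overline\cV$ of bounded sequences in $K$, and $\cD/p\to\overline\cV$ is injective.

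\begin{definition}\label{def:boundary}
A \emph{boundary eigensystem} is a continuous homomorphism $x:\T\to K'$, with $K'/K$ finite, for which there is a non-zero class in $H_1(\Gamma,\overline\cV)\otimes_KK'$ on which each $T_n$ acts by $x(T_n)$ and $U_p$ acts by a non-zero scalar.
\end{definition}

\begin{remark}
Working at level $\Gamma_1(Nq)$ treats all components of the usual weight space at once, since that space is finite over the $w$-disc. Different constructions of the extended eigencurve are compared through their classical points, by the interpolation theorem of \cite{JN2}. No such comparison is used below.
\end{remark}

\subsection{}
Set $e_m=m-\lfloor m/p\rfloor$, and say that the $m$-th coordinate of each of the $g$ copies of $\cV$ has \emph{height} $e_m$. The second part of Lemma \ref{lem:LWX} gives
\begin{equation}\label{eq:GE}
U=GE,
\end{equation}
where $G$ has entries in $B$ and $E$ is the diagonal matrix multiplying each coordinate of height $e$ by $w^e$. In particular, the transpose of $U$ is compact on $\cV_0^g$. Write
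\[
C(t)=\det(1-tU)=\sum c_nt^n,\qquad R(t)=C(t)(1-tU)^{-1}=\sum R_nt^n.
\]
Let $\lambda(n)$ be the sum of the $n$ smallest heights. The coefficient $c_n$, and each entry of $R_n$, is a convergent signed sum of $n\times n$ minors of $U$ \cite{Se}. Therefore
\begin{equation}\label{eq:hodge}
c_n\in w^{\lambda(n)}B\qquad\text{and}\qquad R_n\text{ has entries in }w^{\lambda(n)}B.
\end{equation}

\section{Newton polygons and completeness}

\subsection{}
For $j\geq1$ put
\[
\sigma_j=jp(p-1),\qquad h_j=\min_n\,(\lambda(n)-n\sigma_j),\qquad C_j(y)=w^{-h_j}C(w^{-\sigma_j}y).
\]
By \eqref{eq:hodge}, $C_j$ lies in $B[\![y]\!]$ and its coefficients tend to zero. We have $e_m=\sigma_j$ exactly when $m\in\{jq-1,jq\}$. So the minimum $h_j$ is attained exactly for $g(jq-1)\leq n\leq g(jq+1)$.

\begin{proposition}\label{prop:touch}
Modulo the maximal ideal of $B$, the series $C_j$ is a non-zero polynomial. Its degree $n_j$ satisfies $gjq\leq n_j\leq g(jq+1)$.
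\end{proposition}

\begin{proof}
Let $\chi$ be a character of $1+q\Z_p$ of exact order $q$. We specialize at the weight $y\mapsto y^{j-1}\chi(y)$. Its coordinate $w_0$ has $v(w_0)=1/(p(p-1))<1$, so it defines a local homomorphism on $B$.

Let $W$ be the space of functions on $\Z_p$ which are polynomial of degree $<j$ on each coset of $q\Z_p$. It has dimension $M=jq$ and is stable under $\Sigma$ in this weight. It is spanned by the functions $\binom za\eta^z$ with $a<j$ and $\eta^q=1$. Their Mahler coefficients are $\binom ma\eta^a(\eta-1)^{m-a}$, and $v(\eta-1)\geq v(w_0)$. Hence $W$ lies in the specialization of $\cV_0$. We claim that
\begin{equation}\label{eq:det}
v\bigl(\det(U\mid W^g)\bigr)=gMj/2 .
\end{equation}

First consider $U_0$ on $W$. Write $f=(f_a)_{a\in\Z/q}$ for the tuple of polynomials which represent $f$. Let $\zeta=\chi(1+Nq)$, a primitive $q$-th root of unity. By \eqref{eq:reps},
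\[
(f|U_0)_b=\sum_{i=0}^{p-1}\zeta^{ib}\,\Sym^{j-1}(\alpha_i)f_{i+pb}.
\]
The class of $i+pb$ in $\Z/q$ determines $i$ and $b\bmod p$. So $U_0$ is the composite of two maps. The first is a direct sum of $q$ maps $\Sym^{j-1}(\alpha_i)$, each with determinant $p^{j(j-1)/2}$. The second is a direct sum of $pj$ Vandermonde matrices, each formed from a coset of the $p$-th roots of unity, and each with determinant of valuation $p/2$. Thus
\[
v(\det (U_0\mid W))=qj(j-1)/2+qj/2=Mj/2.
\]

The complex $W\to W^g$ computes $H^*(\Gamma,W)$. By Shapiro's lemma and conjugation, this is the cohomology of $\Gamma_1(Nq)\cap\Gamma_0(Nq^2)$ with coefficients in $\Sym^{j-1}\otimes\chi$. The group $H^0$ vanishes. By Eichler--Shimura, $H^1$ is accounted for by modular forms of weight $j+1$ and level $Nq^2$ whose nebentypus has conductor $q^2$ at $p$. A cuspidal $U_p$-eigenvalue $a$ satisfies $a\bar a=p^j$ \cite[Theorem 4.6.17]{Mi}. The Eisenstein series are attached to ordered pairs of Dirichlet characters, exactly one of which is ramified at $p$. Exchanging the two characters matches eigenvalues of complex absolute value $1$ with eigenvalues of complex absolute value $p^j$.

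It follows that $\Delta=\det(U_p\mid H^1)$ satisfies $\Delta\bar\Delta=p^{j\dim H^1}$. But $\Delta$ lies in $\Q(\zeta)$, which has only one prime above $p$. So $v(\Delta)=\frac j2\dim H^1=(g-1)Mj/2$, and \eqref{eq:det} follows.

On the other hand, $\sum_{m<M}e_m=M^2(p-1)/(2p)$, so that $\lambda(gM)v(w_0)=gMj/2$. By \eqref{eq:hodge} the Newton polygon of $C(t)$ at $w_0$ lies on or above the polygon $\lambda(n)v(w_0)$. By \eqref{eq:det} the two meet at $n=gM$. Hence
\[
\min_n\bigl(v(c_n(w_0))-n\sigma_jv(w_0)\bigr)=h_jv(w_0),
\]
and the largest $n$ attaining this minimum lies between $gM$ and $g(M+1)$. An element of $B$ is a unit exactly when its value at $w_0$ is a unit. This proves the proposition.
\end{proof}

\subsection{}
We use Riesz theory in the following form \cite[Theorem 2.2.2]{JN}. Suppose that a compact operator on an orthonormalizable $A$-module has Fredholm series $QS$. Suppose also that $Q$ is a polynomial with constant term $1$ and unit leading coefficient, and that $S$ is entire and coprime to $Q$. Then the module is a direct sum of two stable submodules with Fredholm series $Q$ and $S$. The first is projective of rank $\deg Q$, and the projection onto it is a limit of polynomials in the operator.

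By Proposition \ref{prop:touch} and Weierstrass preparation, $C_j=Q_jS_j$, where $Q_j\in B[y]$ is monic of degree $n_j$ and $S_j$ is congruent to a non-zero constant modulo the maximal ideal of $B$. The series $S_j$ is entire over $A$, being the quotient of an entire series by a monic polynomial. It is a unit in $B[y]/Q_j$. Also $Q_j(0)\in A^\times$, since $C_j(0)=w^{-h_j}$. So Riesz theory applies to $\cV_0^g$. Dualizing, we obtain a projector $\pi_j$ of rank $n_j$ on $\cV^g$ which is a limit of polynomials in $U$.

As series in $t$, $S_{j+1}$ is coprime to $Q_j$ for the same reason, so $Q_j$ divides $Q_{j+1}$. With $\pi_0=0$, the operators
\[
\varepsilon_j=\pi_j-\pi_{j-1}
\]
are therefore projectors. By Proposition \ref{prop:touch}, $F_j:=\varepsilon_j\cV^g$ is a free $A$-module of rank at most $D$. Since $F_j$ is dual to a direct summand of $\cV_0^g$, we have $F_j/p=\varepsilon_j\overline\cV{}^g$.

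\subsection{}
We can now prove completeness.

\begin{theorem}\label{thm:complete}
If $\nu\in\overline\cV{}^g$ and $\varepsilon_j\nu=0$ for all $j$, then $\nu=0$.
\end{theorem}

\begin{proof}
We work over $K$. Let $\|\cdot\|_j$ be the Gauss norm on the disc $|t|\leq|w|^{-\sigma_j}$, and put $\varphi(t)=\sum t^nU^n\nu$.

By assumption $\nu\in\ker\pi_j$. The Fredholm series of $U$ on $\ker\pi_j$ is a constant multiple of $S_j$, which has no zero on the disc. Hence $\varphi$ converges on the disc. We have $C\varphi=R\nu$. Proposition \ref{prop:touch} gives $\|C\|_j=|w|^{h_j}$, and \eqref{eq:hodge} gives $\|R\nu\|_j\leq|w|^{h_j}\|\nu\|$. Therefore $\|\varphi\|_j\leq\|\nu\|$. The coefficient of $t$ shows that $\|U\nu\|\leq|w|^{\sigma_j}\|\nu\|$ for all $j$, so $U\nu=0$.

It remains to see that $U$ is injective. Since $w^{-\lambda(n_j)}c_{n_j}$ is a unit, there is a set $J$ of $n_j$ coordinates, of total height $\lambda(n_j)$, for which the principal submatrix $G_{J,J}$ has unit determinant. Every coordinate of height $<\sigma_j$ belongs to $J$. By \eqref{eq:GE}, the equation $U\nu=0$ gives
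\[
(E\nu)_J=-G_{J,J}^{-1}\,G_{J,J^c}\,(E\nu)_{J^c}.
\]
So $\|E\nu\|\leq|w|^{\sigma_j}\|\nu\|$. Letting $j$ grow, we get $E\nu=0$ and hence $\nu=0$.
\end{proof}

\section{Density and the maximum principle}

\subsection{}
Let $H_j\subset F_j$ be the $A$-span of $\varepsilon_jH$. It is free of rank at most $D$. The projector $\varepsilon_j$ is a limit of polynomials in $U$. So it preserves the closed submodule $H_1(\Gamma,\cV)$ of $\cV^g$, and it commutes there with the $T_n$.

\begin{lemma}\label{lem:action}
There is a unique $A$-linear action of $\T$ on $H_j$ with $T(\varepsilon_jh)=\varepsilon_j(Th)$ for $h\in H$. Every eigensystem of $\T$ on $H_j\otimes_A\overline K$ is a boundary eigensystem.
\end{lemma}

\begin{proof}
The matrix of $\varepsilon_j$ has entries in $w^{-c}B$ for some $c$, and its rows tend to zero. So each coordinate of $\varepsilon_j(Th)$ is a continuous function of $T\in\T$, for the profinite topology on $w^{-c}B$. A relation $\sum b_i\varepsilon_jh_i=0$ implies $\sum b_i\varepsilon_j(Th_i)=0$ when $T$ is a polynomial in the $T_n$. By continuity it does so for every $T\in\T$. This defines the action. Its matrix coefficients are continuous in $T$, and hence so are its eigensystems modulo $p$.

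Let $H_j'$ be the saturation of $H_j$ in $F_j$. It lies in $H_1(\Gamma,\cV)$ and is stable under $U$ and the $T_n$. The space $H_j'/p$ embeds in $H_1(\Gamma,\overline\cV)$, and $U$ is invertible on it because $U$ is invertible on $F_j/p$. A polynomial in the $T_n$ has the same characteristic polynomial on $H_j$ as on $H_j'$. So the two reductions modulo $p$ have the same eigensystems.
\end{proof}

\begin{definition}\label{def:end}
An \emph{end} is an eigensystem $\xi:\T\to\overline\cE$ which occurs in $H_j\otimes_A\overline\cE$ for some $j$.
\end{definition}

Put $L_j=H_j\otimes_A\cO$. This is a $\T$-stable lattice, so ends take integral values.

\subsection{}
The next lemma lets us pass from $H$ to $\widetilde H$. It is the reason that Theorem A needs no twists. For $z\in\Z_p$, let $\iota_z:\Z_p[\![I]\!]\to\cD$ be the $I$-equivariant map induced by $\mat abcd\mapsto(az+b,cz+d)$.

\begin{lemma}\label{lem:radon}
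The maps $\iota_z$ are jointly injective modulo $p$.
\end{lemma}

\begin{proof}
View a non-zero $\mu\in\F_p[\![I]\!]$ as a measure on $M_2(\Z_p)$. Its Amice transform
\[
\Phi=\int(1+Y_1)^a(1+Y_2)^b(1+Y_3)^c(1+Y_4)^d\,d\mu\in\F_p[\![Y_1,\dots,Y_4]\!]
\]
is non-zero. If $z$ is a power of $p$, the transform of $\iota_z\mu$ is $\Phi(y^z,y,y'^z,y')$.

Choose a monomial $Y_1^{i}Y_2^{k}Y_3^{i'}Y_4^{k'}$ of $\Phi$ with $i+i'$ minimal, and take $z>k+k'$. Suppose that a monomial $Y_1^{l}Y_2^{n}Y_3^{l'}Y_4^{n'}$ of $\Phi$ has the same image, so that $lz+n=iz+k$ and $l'z+n'=i'z+k'$. Then $l\leq i$ and $l'\leq i'$. By minimality it is the same monomial. Hence $\iota_z\mu\neq0$.
\end{proof}

\begin{proposition}\label{prop:divide}
Let $T\in\T$ and $r\in\Z_{\geq0}$. If $TL_j\subset p^rL_j$ for all $j$, then $T\widetilde H\subset p^r\widetilde H$.
\end{proposition}

\begin{proof}
Suppose that $\mu\in\cD^g$ satisfies $\varepsilon_j\mu\in p^r(F_j\otimes_A\cO)$ for all $j$. If $r\geq1$, Theorem \ref{thm:complete} shows that $\mu$ vanishes in $\overline\cV{}^g$, so $\mu\in p\cD^g$. Dividing by $p$ and repeating, we get $\mu\in p^r\cD^g$. Taking $\mu=Th$ with $h\in H$ gives $TH\subset p^r\cD^g$.

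Now let $h\in\widetilde H$. For every $z$ we have $\iota_z(Th)=T\iota_z(h)\in p^r\cD^g$. By Lemma \ref{lem:radon} and the same induction, $Th=p^rh'$ with $h'\in\Z_p[\![I]\!]^g$. Since $\Z_p[\![I]\!]$ is torsion-free, $\partial h'=0$.
\end{proof}

\subsection{}
To return from $\widetilde H$ to $\T$ we use two published results.
\begin{itemize}
\item Every continuous $x:\T\to\overline\Q_p$ whose Galois representation is irreducible has a non-zero eigenspace in the completed cohomology $\mathrm{Hom}_{\mathrm{cont}}(\widetilde H,\Z_p)\otimes\overline\Q_p$. See \cite[\S6]{Pan} and \cite[\S7]{PT}.
\item Let $S$ be a normal complete noetherian local ring, flat over $\Z_p$ and with finite residue field. Then the functions bounded by $1$ on its rigid generic fibre are the elements of $S$ \cite[Theorem 7.4.1]{dJ}.
\end{itemize}

\begin{lemma}\label{lem:integral}
Let $T\in\T$ and $r\in\Z_{\geq0}$.
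\begin{enumerate}
\item[(a)] If $T\widetilde H\subset p^r\widetilde H$, then $v(x(T))\geq r$ for every continuous $x:\T\to\overline\Q_p$.
\item[(b)] If $v(x(T))\geq r$ for every such $x$, then $T/p^r$ is integral over $\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first result gives (a) when the Galois representation of $x$ is irreducible. By class field theory the reducible locus has Krull dimension at most three, so it contains no component of $\Spec\T$. The irreducible points are therefore $p$-adically dense in the generic fibre, and (a) follows. For (b), apply the second result to the local factors of the normalization of $\T$.
\end{proof}

\subsection{}
We now prove the first two theorems.

\begin{proof}[Proof of Theorem A]
Assume (a). By Lemma \ref{lem:action}, $T$ is nilpotent on $L_j/p=H_j/p$. This space has dimension at most $D$, so $T^DL_j\subset pL_j$ for every $j$. Proposition \ref{prop:divide} gives (b).

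Assume (b). By Lemma \ref{lem:integral}, $T^D/p$ satisfies a monic equation over $\T$, of degree $n$ say. Clearing denominators gives $T^{Dn}\in p\T$, which is (c). Finally, (c) implies (a) because boundary eigensystems take values in fields of characteristic $p$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $c\geq0$ be rational. Suppose that $v(\xi(T))\geq c$ for every end $\xi$. The characteristic polynomial of $T$ on $L_j$ has degree at most $D$, and its roots have valuation at least $c$. For $m\geq D$, the remainder of $Y^m$ on division by this polynomial has coefficients of valuation at least $c(m-D)$. Thus
\[
T^mL_j\subset p^{\lfloor c(m-D)\rfloor}L_j\qquad\text{for all }j.
\]
By Proposition \ref{prop:divide} and Lemma \ref{lem:integral}(a), $m\,v(x(T))\geq\lfloor c(m-D)\rfloor$ for every $x$. Letting $m\to\infty$ gives $v(x(T))\geq c$.

Conversely, suppose that $v(x(T))\geq c=a/b$ for every $x$. Then $T^b/p^a$ is integral over $\T$, by Lemma \ref{lem:integral}(b). Ends take integral values, so $v(\xi(T))\geq c$ for every $\xi$.
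\end{proof}

\section{Zeroes of the coefficients of the Fredholm series}

In this section $p=2$ and $N\equiv7\bmod8$ is prime. We work on the even component of weight space, with coordinate $w=\kappa(5)-1$, and $P(w,t)=\sum a_i(w)t^i$ is as in Theorem C. A bar denotes reduction modulo $2$. For a series $F$ in $t$, we write $F^+$ and $F^-$ for its even and odd parts.

The idea is that the involution $w_N$ makes $\overline P$ very nearly odd when $t$ is large. If the $a_i$ had no zeroes near the boundary, the same would hold for $P$. The small eigenvalues of $U_2$ would then be nearly symmetric under a change of sign, and the critical Eisenstein eigenvalue rules this out.

\subsection{}
Let $Y$ be the ordinary locus of the open modular curve $Y_0(N)$ over $\F_2$. For a point $x$ of $Y$ over a finite field, let $\rho_x\in\Z_2^\times$ be the unit root of Frobenius. It is well defined up to sign, so the function $[\rho_x]:\kappa\mapsto\kappa(\rho_x)$ is well defined on even weights. The class numbers in Koike's formula \cite[\S2]{BP} count points of $Y$ (compare \cite[Appendix I]{Co}), and the formula reads
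\[
\operatorname{tr}U_2^j=-2-\sum_{x\in Y(\F_{2^j})}\frac{[\rho_x]}{\rho_x^2-2^j}.
\]
Exponentiating gives an Euler product over the closed points $x$ of $Y$, of degrees $d_x$:
\[
P=(1-t)^{-2}\prod_x\prod_{n\geq0}\bigl(1-[\rho_x]\rho_x^{-2-2n}2^{nd_x}t^{d_x}\bigr)^{-1}.
\]
In particular,
\begin{equation}\label{eq:euler}
\overline P=(1-t)^{-2}\prod_x\bigl(1-[\rho_x]t^{d_x}\bigr)^{-1}.
\end{equation}

\begin{lemma}\label{lem:square}
We have $\bar a_i\neq0$ for every even $i$. Moreover $\overline P=Z(t)\,\Psi(t^2)$, where $\Psi$ is a power series and $Z\in\F_2[\![w]\!][t]$ is a polynomial of odd degree with unit leading coefficient.
\end{lemma}

\begin{proof}
The first assertion follows by the argument of \cite[\S2]{BP}. By \eqref{eq:euler}, $\bar a_i$ is a finite sum of elements $[\rho]$, and distinct classes in $\Z_2^\times/\{\pm1\}$ give linearly independent elements of $\F_2[\![w]\!]$. A non-empty product of the $\rho_x$ has complex absolute value greater than $1$, so it is not $\pm1$. Hence the coefficient of $[1]$ in $\bar a_i$ is $i+1$.

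The involution $w_N$ preserves $d_x$ and $[\rho_x]$. Two closed points which it exchanges contribute a square to \eqref{eq:euler}, and a square is a series in $t^2$. A closed point which is stable, but whose geometric points are not fixed, has even degree. So it also contributes a series in $t^2$. Let $Z$ be the product of the factors $1-[\rho_x]t^{d_x}$ over the remaining closed points. Since $Z^{-1}=Z\cdot Z^{-2}$, we get the stated factorization, and $\deg Z$ is the number of geometric fixed points of $w_N$ on $Y$.

An ordinary elliptic curve in characteristic $2$ has no automorphisms other than $\pm1$. So a fixed point is an ordinary curve with an endomorphism $\sqrt{-N}$, together with the kernel of that endomorphism. The endomorphism ring has odd conductor, so it is the maximal order of $\Q(\sqrt{-N})$. The prime $2$ splits in this field. By Deuring's theorem the number of fixed points is the class number, which is odd by genus theory.
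\end{proof}

\subsection{}
The series $\overline P$ is entire over $\F_2(\!(w)\!)$ \cite{AIP}. For $s>0$ and an entire series $F=\sum F_it^i$ over this field, put $\overline V_s(F)=\min_i(\ord_wF_i-is)$. This is a valuation.

Lemma \ref{lem:square} gives $Z^-\overline P{}^+=Z^+\overline P{}^-$. If $h=\deg Z$, then $\overline V_s(Z^-)=-hs$ and $\overline V_s(Z^+)\geq-(h-1)s$. Therefore
\begin{equation}\label{eq:odd}
\overline V_s(\overline P{}^+)\geq\overline V_s(\overline P{}^-)+s\qquad\text{for all }s>0.
\end{equation}
For entire series over $\overline\Q_2$ we define $V_s$ in the same way, with $v$ in place of $\ord_w$.

\subsection{}
Let $Q(w,t)\in\Z_2[\![w]\!][t]$ be the ordinary factor of $P$. At a classical weight with wildly ramified character, its inverse roots have complex absolute value greater than $1$. So $Q(w,-1)$ is a non-zero element of $\Z_2[\![w]\!]$.

Let $\chi$ be an even primitive character of conductor $2^n\geq8$, and let $k\geq2$ be even. The weights $z^k\chi$, $z^{2-k}\chi$ and $z^k\chi^{-1}$ all have $v(w)=2^{3-n}$. Coleman's operator $\theta^{k-1}$ and the Atkin--Lehner involution describe the eigenvalues of slope exactly $k-1$ on cusp forms of weight $z^k\chi$; see \cite[\S3]{BP}. After division by $2^{k-1}$, they are
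\begin{itemize}
\item the number $1$, twice, coming from the ordinary Eisenstein series of weight $z^{2-k}\chi$;
\item the ordinary cuspidal eigenvalues in weight $z^{2-k}\chi$;
\item the inverses of the ordinary cuspidal eigenvalues in weight $z^k\chi^{-1}$.
\end{itemize}

\begin{proof}[Proof of Theorem C]
Suppose that no non-zero $a_i$ vanishes anywhere in the region $0<v(w)<r$. After shrinking $r$, the same holds for $Q(w,-1)$. Fix $\chi$ as above with $\epsilon:=2^{3-n}<r$.

By Weierstrass preparation, $v(Q(w_0,-1))$ takes a constant value $\beta$ on the circle $v(w_0)=\epsilon$. On the same circle, $v(a_i(w_0))=\epsilon\ord_w\bar a_i$ whenever $\bar a_i\neq0$. By Lemma \ref{lem:square} this includes every even $i$. Let $F(t)$ be the specialization of $P$ at the weight $z^k\chi$. Then
\[
V_s(F^+)=\epsilon\overline V_{s/\epsilon}(\overline P{}^+)\qquad\text{and}\qquad V_s(F)\leq\epsilon\overline V_{s/\epsilon}(\overline P{}^-).
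\]
So \eqref{eq:odd} gives $V_s(F^+)\geq V_s(F)+s$.

Put $t_0=2^{1-k}$. Since $2^{k-1}$ is an eigenvalue, $F(t_0)=0$. Hence $F(-t_0)=2F^+(t_0)$, and
\[
v(F(-t_0))\geq1+V_{k-1}(F^+)\geq V_{k-1}(F)+k.
\]
On the other hand, $F(-t_0)=\prod(1+at_0)$, where $a$ runs over the non-zero eigenvalues. The factors with $v(a)\neq k-1$ have total valuation $V_{k-1}(F)$. By the list above, those with $v(a)=k-1$ have total valuation $2+2\beta$. We conclude that $k\leq2+2\beta$ for every even $k\geq 2$, which is absurd.
\end{proof}

\begin{remark}
The table for $p=2$ and $N=7$ in \cite[\S4]{BP} shows the first few of these zeroes. The coefficients $a_2$ and $a_3$ have zeroes of valuation $1$, and $a_6$ and $a_7$ have zeroes of valuation $1/2$. In that level $\deg Z=1$, so $\bar a_{2i+1}$ is a unit multiple of $\bar a_{2i}$. This also explains why the $\lambda$-invariants in the table come in equal pairs.
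\end{remark}

\end{document}
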